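# Smallest Grammars of Random Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree grammar compresses a rooted tree by storing repeated connected pieces only once. If the pieces must be fringe subtrees, this leads to the minimal DAG; in general, finding a smallest grammar is NP-hard. We determine the asymptotic size of the smallest grammar of a random tree with $n$ vertices. For simply generated trees of bounded degree it is $\beta hn/\log n$, where $h$ is the entropy per vertex and $\beta$ is an absolute constant with $1.038<\beta<1.349$. An analogous law holds for $d$-ary increasing trees, and both laws cover ordered and unordered trees. A single algorithm attains the optimum up to a factor $1+o(1)$ in almost linear time. These results follow from a general theorem that requires no independence. For the worst binary tree, $\beta$ is replaced by exactly $2$.

## 1. Introduction

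A *fringe subtree* of a rooted tree is formed by one vertex and everything below it. Storing each distinct fringe subtree once yields the *minimal DAG* of the tree. Its size is of order $n/\sqrt{\log n}$ for simply generated trees [10] and of order $n/\log n$ for binary search trees [7, 9]. Seelbach Benkner and Wagner [26] proved such estimates for many families and for several meanings of "distinct". Wagner [27] found the exact constant for binary search trees, and critical beta-splitting trees were treated recently in [3].

The minimal DAG only exploits repetitions that extend all the way to the leaves. *Tree grammars*, or tree straight-line programs, remove this restriction and underlie practical tree compressors [4, 19]. They may share any *pattern*, that is, any connected set of vertices. The edges leaving a pattern downwards are its *holes*, and their number is its *rank*. A grammar has rank at most $r$ if it only shares patterns with at most $r$ holes. DAGs are the grammars of rank $0$.

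Much less is known once $r\ge1$. Computing a smallest grammar is NP-hard already for words [5, 6], and the approximation algorithm of Jeż and Lohrey [16] has ratio $O(\log n)$. Every tree over a fixed alphabet has a grammar of size $O(n/\log n)$ [12], and a counting argument shows that this order is optimal. There are also entropy bounds for binary encodings of grammars [14]. To our knowledge, the asymptotic size of a smallest grammar has not been determined for any standard model of random branching trees. We determine it here, together with an algorithm that attains it, much as was done for the random travelling salesman problem in [2, 17].

Our trees are labelled by a finite ranked alphabet $\Sigma$ with largest rank $d$. Each symbol comes with a group of permutations of its children, and trees that differ by such permutations are *isomorphic*. This covers the three notions of distinctness for $d$-ary trees in [26]:

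- positions matter: one symbol for each set of occupied positions, with trivial groups;
- only the order matters: one symbol for each degree, with trivial groups;
- the order does not matter: one symbol for each degree, with symmetric groups.

For $1\le r\le\infty$, let $g_r(t)$ be the least size of a grammar of rank at most $r$ that produces a tree isomorphic to $t$. We compare it with a much simpler quantity. Let $\Pi_r(t,k)$ be the least number of parts in a partition of $t$ into patterns with at most $k$ vertices, each of which is a single vertex or has rank at most $r$.

Let $T_n$ be a random tree with $n$ vertices. We impose two conditions, modelled on those of [26], involving a constant $h>0$.

- **(C1)** For every $\varepsilon>0$ there is a finite set $\mathcal D$ of isomorphism classes of patterns of rank at most $1$ such that $\sum_{D\in\mathcal D}e^{-(h+\varepsilon)|D|}\le\frac12$ and the following holds. For large $n$, with probability at least $1-\varepsilon$, all but $\varepsilon n$ vertices of $T_n$ can be covered by disjoint patterns from $\mathcal D$.
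- **(C2)** For every $\varepsilon>0$, with high probability (probability tending to $1$), $T_n$ belongs to an isomorphism class of probability at most $e^{-(h-\varepsilon)n}$.

Together they say that the tree carries information $h$ per vertex, both locally and globally.

**Theorem 1.** *Let $1\le r\le\infty$. There is a deterministic algorithm with running time $n^{1+o(1)}$ that computes, for each tree $t$ of size $n$, a grammar of rank at most $r$ and of size $a_r(t)=O(n/\log n)$, with the following property. If $T_n$ satisfies (C1) and (C2), $k=(\log n)/h$ and $0<\eta<\frac12$, then with high probability*
$$\Pi_r(T_n,(1+\eta)k)-\frac{\eta n}{k}\;\le\; g_r(T_n)\;\le\; a_r(T_n)\;\le\;\Pi_r(T_n,(1-\eta)k)+\frac{\eta n}{k}.$$
*The last inequality requires only (C1). The algorithm depends neither on $h$ nor on the law of $T_n$.*

For simply generated and increasing trees (Section 2.3), both conditions hold with the *entropy rate* $h$ given by formula (6). In these models we can evaluate the bounds asymptotically.

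**Theorem 2.** *There are absolute constants $\beta_r$, $1\le r\le\infty$, with the following property. Let $T_n$ be a simply generated tree over any finite alphabet, with any notion of isomorphism and entropy rate $h$. Let $2\le r\le\infty$, or $r=1$ and $d=2$. Then*

(i) $\displaystyle \mathbb E\,g_r(T_n)=\beta_r\frac{hn}{\log n}(1+o(1))$,

(ii) *both $g_r(T_n)$ and $a_r(T_n)$ equal $\displaystyle\beta_r\frac{hn}{\log n}(1+o(1))$ with high probability.*

*The constant $\beta=\beta_\infty$ satisfies $1.038<\beta<1.349$. Moreover, $\beta_r\to\beta$ as $r\to\infty$, and $\beta_r>\beta$ for every finite $r$.*

**Theorem 3.** *For $d$-ary increasing trees and all $1\le r\le\infty$, statements (i) and (ii) hold with constants $\gamma_{d,r}$ in place of $\beta_r$. These depend only on $d$ and $r$. They satisfy $\gamma_{d,r}\to\gamma_{d,\infty}$, and $\gamma_{d,r}>\gamma_{d,\infty}>1$ for every finite $r$.*

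Thus the algorithm is asymptotically optimal in all these models. Although a grammar can be converted to rank $1$ at polynomial cost [21], no bounded rank is asymptotically optimal.

The next result gives average-case versions of two comparisons studied in the worst case in [20] and [13].

**Corollary 4.** (i) *Ignoring the positions and order of branches multiplies $g_r$ by a factor that converges in probability. The limit is $0.6355\ldots$ for uniformly random binary trees and $0.6426\ldots$ for binary search trees, for every $r\ge1$.*

(ii) *In Theorems 2 and 3, let all permutation groups be trivial. Then the smallest string grammar for the preorder word of $T_n$ has size $(1+o(1))hn/\log n$ with high probability. It beats the smallest tree grammar by the factor $\beta$ or $\gamma_{d,\infty}$, respectively.*

Finally, we obtain the sharp form of the bound of [12] for binary trees. Let $\mathcal I_n$ be the set of isomorphism classes of trees of size $n$.

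**Theorem 5.** *If $d=2$ and $h_\Sigma=\lim\frac1n\log|\mathcal I_n|$, then*
$$\max_{|t|=n}g_\infty(t)=2\,\frac{h_\Sigma\, n}{\log n}(1+o(1)).$$

For binary trees, where $h_\Sigma=\log4$, the entropy bound, the typical tree and the worst tree therefore give three different constants: $1$, $\beta$ and $2$. For words, all three coincide.

The coding argument behind Theorem 1 adapts one of Ornstein and Weiss [23] for parsings of ergodic sequences. The passage from a grammar to a parsing is due, for words, to Rytter [25] and Charikar et al. [6]. Dictionaries of small tree pieces are a standard device, see [12, 22].

## 2. Preliminaries

Logarithms are natural, and tree sizes always range over those values that can occur.

### 2.1. Patterns and grammars

A vertex with label $a\in\Sigma$ has as many ordered children as the rank of $a$. We write $t(v)$ for the fringe subtree rooted at $v$. Formally, a pattern $s$ is a tree in which some leaves other than the root carry a hole symbol $\square$. Its size $|s|$ does not count the holes, and $\rho(s)$ denotes its rank.

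Number the holes from left to right. Two patterns have the same *type* if some isomorphism between them respects this numbering. For rank at most $1$, types are isomorphism classes. Replacing a connected subset of a pattern by another one of the same type does not change the type of the whole.

A *grammar* is a list of rules $A_i\to s_i$, $1\le i\le p$. Here $s_i$ is a pattern over $\Sigma\cup\{A_1,\dots,A_{i-1}\}$, the nonterminal $A_i$ has rank $\rho(s_i)$, and $A_p$ has rank $0$. Applying a rule replaces a vertex labelled $A_i$ by $s_i$ and attaches its children to the holes from left to right. The grammar produces the tree over $\Sigma$ derived from $A_p$. Its size is $\sum_i|s_i|$, and its rank is the largest rank of a nonterminal.

We will use the following observation twice.

**(∗)** A connected subset of a known ordered tree is determined by its top vertex and the positions of the holes in its preorder word.

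### 2.2. Partitions

We define $\Pi_r(s,k)$ for patterns $s$ in the same way as for trees.

**Lemma 6.** *Let $s$ be a pattern, $t$ a tree and $k\ge1$.*

(a) $\Pi_\infty(s,k)\le 1+d|s|/\lfloor k\rfloor$.

(b) $\Pi_r(s,k)\le\Pi_1(s,k)=O(|s|/k+\rho(s)+1)$.

(c) $\Pi_\infty(t,k)\le\Pi_r(t,k)\le(1+2d/r)\,\Pi_\infty(t,k)$ *for $r\ge2d$.*

(d) *In a partition of $t$ admissible for $\Pi_r(t,k)$, at least $\Pi_r(t(v),k)-1$ parts lie entirely within $t(v)$.*

*Proof.* (a) While more than $k$ vertices remain, choose a lowest vertex whose remaining subtree has more than $k$ vertices, and cut off its largest branch. This branch has between $\lfloor k\rfloor/d$ and $k$ vertices.

(b) In a pattern of rank $\rho\ge2$, the paths to the holes branch at no more than $\rho-1$ vertices. Make these into single parts. There remain $O(\rho)$ components, each of rank at most $1$. Apply this to the parts from (a), whose ranks sum to less than their number plus $\rho(s)$.

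(c) Apply the procedure of (a) to each part, counting holes instead of vertices and using the threshold $r$. Every cut lowers the rank of the remainder by at least $r/d-1\ge r/(2d)$. The ranks of the original parts sum to less than their number.

(d) Intersecting the parts with $t(v)$ gives an admissible partition of $t(v)$, and at most one part is truncated. ∎

### 2.3. Simply generated trees and increasing trees

In both models $d\ge2$. We write $a(v)$ for the label of $v$.

For *simply generated trees*, let $(p_a)_{a\in\Sigma}$ be positive probabilities with mean rank $1$; any positive weights can be normalised in this way [8]. Generate a Galton–Watson tree by drawing the labels independently, and let $\pi_j$ be the probability that it has size $j$. Then $T_n$ is this tree conditioned on size $n$, so $\mathbb P(T_n=t)=\pi_n^{-1}\prod_vp_{a(v)}$. Put $\theta=\frac12$.

For *$d$-ary increasing trees*, give the symbols of rank $j$ positive weights with sum $\binom dj$, and let $p_a$ be the weight of $a$ divided by $d-1$. The law of the shape is
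$$\mathbb P(T_n=t)=\frac{n!\,(d-1)^n}{\prod_{i<n}(1+i(d-1))}\prod_v\frac{p_{a(v)}}{|t(v)|}.$$
The case $d=2$ gives binary search trees. Put $\theta=1$ and $\pi_j=d(d-1)/\big(((d-1)j+d)((d-1)j+1)\big)$.

Let $Z_{n,j}$ be the number of fringe subtrees of size $j$ in $T_n$. We need two standard facts. The first follows from the product form of the laws. For the second, see [15, Theorem 1.3 and Lemmas 5.1–5.2], [11], and [26, Lemmas 1 and 3].

- **(F1)** Given their sizes and the rest of the tree, the maximal fringe subtrees of size at most $K$ are independent copies of the corresponding trees $T_j$. The same holds for the fringe subtrees of one fixed size.
- **(F2)** We have $\pi_j=\Theta(j^{-1-\theta})$, and $\mathbb EZ_{n,j}\sim n\pi_j$ uniformly as $j/n\to0$. For fixed $j$, $Z_{n,j}/n\to\pi_j$ in probability. Finally, $\sum_{j>K}\mathbb EZ_{n,j}=O(nK^{-\theta})$ uniformly in $n$ and $K$.

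Let $|f(t)|=O(\log(|t|+1))$. Truncating at a large fixed size, (F1) and (F2) give
$$\frac1n\sum_vf(T_n(v))\to\sum_j\pi_j\,\mathbb Ef(T_j)\qquad\text{in probability and in mean.}\tag{1}$$

A *$(K_0,K)$-block* is a maximal fringe subtree of size at most $K$ whose size is at least $K_0$. Distinct blocks are disjoint.

**Lemma 7.** *If $2\le2K_0\le K<n$, the expected number of vertices of $T_n$ outside the $(K_0,K)$-blocks is $O(n(K_0/K)^\theta)$.*

*Proof.* Call $v$ large if $|T_n(v)|>K$. A vertex outside the blocks is large, or lies in a branch of size less than $K_0$ of a large vertex. By (F1) and (F2), it suffices to show that for $j>K$ the branches of $T_j$ of size less than $K_0$ have expected total size $O(K_0^\theta)$.

This is trivial for $\theta=1$. In the Galton–Watson case, a given branch has size $i\le j/2$ with probability $O(\pi_i(j-i)^{-3/2}/\pi_j)=O(i^{-3/2})$. Multiply by $i$ and sum. ∎

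## 3. Proof of Theorem 1

Fix $\varepsilon$ and $\mathcal D$ as in (C1), and let $K$ bound the sizes in $\mathcal D$. Put $B=\log(2|\Sigma|+2)$. Call a tree *tiled* if all but $\varepsilon n$ of its vertices are covered by chosen disjoint patterns from $\mathcal D$, the *tiles*. Since $\varepsilon$ can be taken arbitrarily small, it suffices to consider tiled trees.

Regard $\mathcal D\sqcup\Sigma\sqcup\{\square\}$ as a ranked alphabet. Give $D\in\mathcal D$ the length $(h+\varepsilon)|D|$ and every other symbol the length $B$. Then $\sum e^{-\text{length}}\le1$.

Each pattern over this alphabet represents a type of pattern over $\Sigma$. Let the *cost* $c(s)$ be the least total length of a representation of the type of $s$. Preorder words of trees form a prefix-free set, so Kraft's inequality gives
$$\sum_{\text{types }s}e^{-c(s)}\le1.\tag{2}$$
Hence at most $e^x$ types have cost at most $x$. The same bound holds for sequences of types of a given length and total cost at most $x$.

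Always $c(s)\le B(|s|+\rho(s))$. If $s$ is a connected subset of a tiled tree and contains $\nu(s)$ uncovered vertices, then also
$$c(s)\le(h+\varepsilon)|s|+B\nu(s)+B(K+1)(\rho(s)+1).\tag{3}$$
Indeed, a tile that meets both $s$ and its complement contains one of the at most $\rho(s)+1$ boundary edges of $s$. We spell out such tiles vertex by vertex.

### 3.1. The upper bound

Put $L=\lfloor\log^2n\rfloor$, $R=\min\{r,\lfloor\log\log n\rfloor\}$ and $Q=(L+R+1)^R=n^{o(1)}$. A *candidate* is a connected subset of $t$ of size at most $L$ and rank at most $R$. By (∗), there are at most $nQ$ candidates. A type is *frequent* if at least $QL^2$ candidates have this type. The algorithm is as follows.

1. List the candidates, compute canonical forms of their types, and find the frequent types.
2. By bottom-up dynamic programming, partition $t$ into the fewest parts that are single vertices or candidates of frequent type.
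3. Introduce one rule for each frequent type, and a start rule obtained by contracting the parts.

This takes time $n^{1+o(1)}$. There are at most $n/L^2$ frequent types, so their rules have total size at most $n/L$.

Fix $\delta>0$. Suppose that $t$ has a partition into $m$ parts, each a single vertex or a candidate of cost at most $(1-\delta)\log n$. By (2), at most $QL^2n^{1-\delta}$ of these candidates have infrequent type. Breaking them into single vertices shows that
$$a_r(t)\le m+o(n/\log n).\tag{4}$$
A pattern of rank at most $1$ and size at most $k_0=(\log n)/(2B)$ has cost at most $\frac12\log n+B$. Lemma 6(b) and (4) therefore give $a_r(t)=O(n/\log n)$ for every tree.

Now let $t$ be tiled, fix a finite $r'\le r$, and take an optimal partition for $\Pi_{r'}(t,(1-\eta)k)$. At most $\sqrt\varepsilon\,n/k$ parts have $\nu(s)>\sqrt\varepsilon\,k$. By Lemma 6(b), each of them splits into $O(1)$ single vertices and patterns of rank at most $1$ and size at most $k_0$. The implied constant does not depend on $\varepsilon$.

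By (3), every other part has cost at most
$$(h+\varepsilon)(1-\eta)k+B\sqrt\varepsilon\,k+O(1)\le(1-\eta/2)\log n$$
if $\varepsilon$ is small and $n$ is large. Thus (4) yields
$$a_r(t)\le\Pi_{r'}(t,(1-\eta)k)+O(\sqrt\varepsilon\,n/k).$$
For finite $r$, take $r'=r$. For $r=\infty$, first choose $r'$ large and use Lemma 6(a) and (c). In either case a sufficiently small $\varepsilon$ gives the upper bound.

### 3.2. The lower bound

Let $t$ be tiled, and take a smallest grammar of rank at most $r$ for it. Isomorphisms carry tilings to tilings, so we may assume that the grammar produces $t$ itself. By minimality, for $i<p$ the nonterminal $A_i$ occurs in a later rule, and $|s_i|\ge2$.

Start with a single vertex labelled $A_p$. For $i=p,p-1,\dots,1$, apply the rule for $A_i$ to exactly one vertex. The result is a tree $t^*$ with $m\le g_r(t)=O(n/\log n)$ vertices. Expanding its vertices partitions $t$ into $m$ parts, each a single vertex or a pattern of rank at most $r$.

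Consider a part $s$ that comes from a nonterminal $A_i$. The vertices of $t^*$ derived from the one expanded occurrence of $A_i$ form a connected set $U$. It has rank $\rho(s)$ and satisfies $2\le|U|\le|s|$. The parts belonging to $U$ together form an exact copy of $s$.

Call a part *heavy* if $|s|>(1+\eta)k$, and let $H$ be the total size of the heavy parts. The isomorphism class of $t$ is determined by the following data.

1. *The unlabelled ordered tree $t^*$ and the sizes of the parts.* There are at most $4^m\binom nm$ choices. Summed over $m=O(n/\log n)$, this is $e^{o(n)}$.

2. *The set $U$ for each heavy part.* By (∗), there are at most $n\binom{|s|+\rho(s)}{\rho(s)}$ choices for each. The ranks sum to less than $m$, so the binomial coefficients have product at most $\binom{n+m}{m}=e^{o(n)}$. There are at most $H/((1+\eta)k)$ heavy parts. This gives at most $\exp(hH/(1+\eta)+o(n))$ choices in total.

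3. *The types of the other parts.* By (3), their total cost is at most $(h+\varepsilon)(n-H)+B\varepsilon n+o(n)$. By (2), the exponential of this quantity bounds the number of choices.

To see that the data suffice, note that each heavy part is assembled from strictly smaller parts in a specified way. All types are therefore recovered by induction on size.

Consequently, for fixed $\delta>0$, the number of classes of tiled trees with $H\ge\delta n$ is at most
$$\exp\Big(hn-\frac{h\eta}{1+\eta}\,\delta n+(B+1)\varepsilon n+o(n)\Big).\tag{5}$$
For small $\varepsilon$, this is at most $e^{(h-h\eta\delta/4)n}$. By (C2), $T_n$ belongs to one of these classes with probability $o(1)$.

We may thus assume $H<\delta n$. Split each heavy part $s$ into $O(|s|/k)$ admissible parts, using Lemma 6(a) if $r=\infty$ and Lemma 6(b) otherwise. We obtain
$$\Pi_r(t,(1+\eta)k)\le g_r(t)+O(\delta n/k),$$
with a constant depending only on $r$ and $d$. Choosing $\delta$ small completes the proof of Theorem 1. ∎

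### 3.3. Fringe subtrees

The same arguments locate the cut-point used for minimal DAGs in [26, 27], now without any independence assumption.

**Proposition 8.** *Assume (C1) and (C2), and let $0<\eta<\frac12$. With high probability there is a union $W$ of fringe subtrees of $T_n$ with $|W|\le\eta n$ such that, among the fringe subtrees rooted outside $W$,*

- *those of size greater than $(1+\eta)k$ are pairwise non-isomorphic;*
- *those of size at most $(1-\eta)k$ fall into at most $n^{1-\eta/2}$ classes.*

*Proof.* Let $W_1$ be the union of the fringe subtrees $s$ with $\nu(s)>\sqrt\varepsilon|s|$. Considering the maximal ones gives $|W_1|\le\sqrt\varepsilon n$. Outside $W_1$, the second assertion follows from (2) and (3).

Let $W_2$ be the union of the fringe subtrees of size greater than $(1+\eta)k$ that are isomorphic to one occurring earlier in preorder. The first member of every class is rooted in the pattern $s=t\setminus W_2$. By induction on size, the class of $t$ is therefore determined by the type of $s$ and one vertex of $s$ for each hole. This gives the bound (5) again, with $H=|W_2|$. Take $W=W_1\cup W_2$. ∎

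## 4. Applications: simply generated trees and increasing trees

### 4.1. The entropy rate

For a tree $t$ with root label $a$, consider the tuple of the isomorphism classes of its branches. Let $\omega(t)$ be the size of its orbit under the group of $a$. Put
$$f(t)=\begin{cases}-\log(p_a\omega(t))&\text{for simply generated trees,}\\ \log|t|-\log(p_a\omega(t))&\text{for increasing trees,}\end{cases}\qquad h=\sum_j\pi_j\,\mathbb Ef(T_j).\tag{6}$$
For the three standard notions of distinctness, $h$ is the constant $C_2$ of [26], where these additive functionals were used.

**Lemma 9.** *We have $h>0$, and conditions (C1) and (C2) hold.*

*Proof.* The class of $t$ consists of $\prod_v\omega(t(v))$ equally likely trees. Its probability is therefore $\exp(-\sum_vf(t(v))+O(\log n))$. By (1), the class of $T_n$ has probability $e^{-(h+o(1))n}$ with high probability. This gives (C2).

For (C1), let $\mathcal D$ consist of the classes of trees of size $j\in[K_0,K]$ whose probability is at least $e^{-(h+\varepsilon/2)j}$. The sum in (C1) is at most $\sum_{j\ge K_0}e^{-\varepsilon j/2}$, which is at most $\frac12$ for large $K_0$. Use the $(K_0,K)$-blocks that belong to $\mathcal D$ as tiles. By Lemma 7 and (F1), the expected number of uncovered vertices is at most $\varepsilon^2n$ once $K_0$ and $K/K_0$ are large. Markov's inequality gives (C1).

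It remains to show $h>0$. The largest probability $q_j$ of a class of size $j$ tends to $0$. Indeed, the scaled height in the first model, and the scaled size of the largest branch in the second, have continuous limit laws [8]. Choose $j$ with $d!\,q_j<1$, and condition on everything except the $Z_{n,j}$ fringe subtrees of size $j$.

The paths to these subtrees branch at fewer than $Z_{n,j}$ vertices. Automorphisms of the rest therefore permute them in at most $(d!)^{Z_{n,j}}$ ways. Any given class of trees thus has conditional probability at most $(d!\,q_j)^{Z_{n,j}}$. Since $Z_{n,j}/n\to\pi_j>0$, we get $h>0$. ∎

### 4.2. The partition number

**Lemma 10.** *For each $1\le r\le\infty$ there is a bounded function $b(k)$, $k\ge1$, such that*
$$\mathbb E\Big|\frac kn\Pi_r(T_n,k)-b(k)\Big|\to0\qquad\text{as }n/k\to\infty,\text{ uniformly in }k.$$

*Proof.* Put $F(t)=\Pi_r(t,k)-1$, so that $0\le F(t)=O(|t|/k)$. Let $\varphi(t)$ be $F(t)$ minus the sum of $F$ over the branches of $t$. By Lemma 6(d), $\varphi\ge0$.

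Fix a large $\lambda$, and put $K_0=\lambda k$ and $K=\lambda^2k$. Let $t_1,\dots,t_m$ be the $(K_0,K)$-blocks of $T_n$, where $m\le n/K_0$. The rest of the tree is a pattern with $m$ holes and, say, $Y$ vertices. By Lemma 6(b),
$$\sum_iF(t_i)\le\sum_{|T_n(v)|\le K}\varphi(T_n(v))\le F(T_n)\le\sum_iF(t_i)+O(Y/k+m+1).\tag{7}$$
By Lemma 7, the error term has expectation $O(\lambda^{-1/2}n/k)$.

Since $\varphi\ge0$, (F1) and (F2) show that the second sum in (7) has expectation
$$(1+o(1))\,n\sum_{j\le K}\pi_j\,\mathbb E\varphi(T_j)$$
as $n/k\to\infty$, uniformly in $k$. The sum here does not depend on $n$. As $\lambda$ is arbitrary, $k\,\mathbb EF(T_n)/n$ satisfies a uniform Cauchy criterion. It therefore converges, uniformly in $k$, to a bounded function $b(k)$.

Now condition on the block sizes. The variables $F(t_i)$ are independent and of order $O(\lambda^2)$. Their sum has variance $O(\lambda^4n/k)=o((n/k)^2)$. Every block has size at least $\lambda k$, so the conditional mean of the sum is $(b(k)+\zeta)(n-Y)/k$, where $\zeta\to0$ uniformly as $\lambda\to\infty$. The claim follows from (7) and Lemma 7. ∎

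**Lemma 11.** *For the values of $r$ in Theorems 2 and 3, $b(k)$ converges as $k\to\infty$. For simply generated trees, the limit does not depend on the family.*

*Proof.* By Lemma 6(c), it suffices to treat finite $r$.

*Reduced trees.* Sample $M$ independent uniform vertices of a tree $t$. A *branch point* is a vertex with samples in at least two of its branches. Let $\hat t$ be the unordered tree induced by ancestry on the root, the samples and the branch points, with the samples marked by their indices. If $r=1$, or if the model is increasing, also include all children of branch points. In either case, the vertex set of $\hat t$ is closed under lowest common ancestors.

For fixed $M$, the law of $\hat T_n$ converges as $n\to\infty$.

- For simply generated trees, this follows from Aldous's theorem [1, Theorem 23]. The tree spanned by the root and the samples converges to a uniformly random planted binary tree with $M$ labelled leaves, and its edges have length of order $\sqrt n$. The limit does not depend on the family. When $r=1$ we have $d=2$, so with high probability the added children just subdivide each edge below a branch point once.
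- For increasing trees, the relative branch sizes converge to a Dirichlet distribution [8], and the branches are conditionally independent. Hence the paths to the samples converge jointly in law down to any fixed depth. In the limit, any two of them separate almost surely.

*Transferring partitions.* Let $\Delta(t)$ be the largest difference, over all fringe subtrees, between their share of the samples and their share of the vertices. Fringe subtrees are intervals in preorder. By the uniform Glivenko–Cantelli theorem, $\Delta(t)\to0$ in probability as $M\to\infty$, uniformly in $t$.

Suppose that $\hat t=\hat t'$ and $\Delta(t),\Delta(t')\le\Delta$. If children of branch points were not included, suppose also that $\hat t$ is binary. With $\bar r=\max\{r,d\}$, we claim that
$$\Pi_r\big(t',(x+2(\bar r+1)\Delta)|t'|\big)\le\Pi_r(t,x|t|).\tag{8}$$

Restrict an optimal partition of $t$ to $\hat t$. Closure under common ancestors ensures that the nonempty parts remain connected and that their ranks do not increase. Transfer this partition to $t'$ by cutting the edge directly above the top vertex of each part. This preserves the ranks.

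A part of rank greater than $r$ in $\hat t$ must be a single branch point. If children of branch points were included, it stays a single vertex in $t'$. If not, then $r\ge2$ and $\hat t$ is binary, so there is no such part. Finally, each part is a fringe subtree minus at most $\bar r$ others. Its relative size thus changes by at most $(\bar r+1)\Delta$ in each of the two steps. This proves (8).

*Conclusion.* Let $T_n$ and $T'_{n'}$ come from the same family, or from two simply generated families. Fix $x,\eta>0$ and take $M$ large. Couple the reduced trees so that they agree with probability tending to $1$. All partition numbers involved are $O(1/x+1)$, so (8) gives
$$\mathbb E\,\Pi_r(T'_{n'},(1+\eta)xn')\le\mathbb E\,\Pi_r(T_n,xn)+o(1)\qquad(n,n'\to\infty).$$
Given $k,k'\to\infty$, choose $n\ge k/x$ minimal and $n'\le k'/((1+\eta)x)$ maximal. Apply Lemma 10 to both sides, and let $x\to0$ and $\eta\to0$. This yields $\limsup b'\le\liminf b$, where $b'$ belongs to the second family. The lemma follows by symmetry. ∎

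Define $\beta_r$ and $\gamma_{d,r}$ to be these limits. Lemmas 10 and 11 give
$$\Pi_r(T_n,(1\pm\eta)k)=\frac{\beta_r+o(1)}{1\pm\eta}\cdot\frac nk$$
with high probability, and likewise for increasing trees. Theorem 1 and Lemma 9 now yield statement (ii) of Theorems 2 and 3. Statement (i) follows because $g_r=O(n/\log n)$ for all trees. Lemma 6(c) gives the convergence as $r\to\infty$.

### 4.3. Inequalities for the constants

By Lemma 11, we may compute $\beta_r$ using full binary trees.

**Strict inequalities.** By monotonicity in $r$, assume $d\le r<\infty$. Put $N=4^r$. Call a tree *special* if it has the following form.

- It contains $N$ disjoint fringe subtrees, its *legs*, with sizes in $(0.6k,0.7k)$.
- The paths to the legs branch like a complete binary tree of height $2r$.
- There are at most $0.3k$ other vertices.

Let $t$ be special. Cutting off all legs but one shows $\Pi_\infty(t,k)\le N$. Conversely, each leg either contains a part or is contained in one, and no part contains two whole legs. This assigns distinct parts to the $N$ legs, so $\Pi_\infty(t,k)=N$.

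Now suppose that all parts have rank at most $r$. There are $2^r-1\ge r$ branching vertices more than $r$ branching levels above the legs. A part containing one of them and a whole leg would have at least $r+1$ holes, one in each side direction along the path to that leg. A part without a whole leg contains at most $r-1$ branching vertices. At least two further parts are thus needed, and $\Pi_r(t,k)\ge N+2$.

Suppose a tree of size $n$ has $S$ disjoint special fringe subtrees. By Lemma 6(d), repartitioning each of them saves at least one part. Also, each contains at least $N-1$ whole parts of any partition, but only $(0.7N+0.3)k$ vertices at most. Hence
$$\Pi_\infty\le\Pi_r-S,\qquad k\,\Pi_\infty\ge n+(0.3N-1.3)kS.\tag{9}$$

Let $S$ count the special $(K_0,K)$-blocks of $T_n$, with $K_0=0.64Nk$ and $K=0.66Nk$. We claim that $\mathbb ES=\Omega(n/k)$ when $k$ and $n/k$ are large. By (F2), the expected number of fringe subtrees with size in $[K_0,K]$ is $\Theta(nk^{-\theta})$. All of them lie in blocks, and a block contains on average $O(k^{1-\theta})$ of them. The expected number of blocks is therefore $\Omega(n/k)$.

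Each block is special with probability bounded away from $0$. To see this, grow it by Rémy's algorithm [24] for full binary trees, or by the usual growth rule for increasing trees. With positive probability, the tree with $2N-1$ vertices is complete binary. From then on, the sizes of the pieces grown from its $N$ leaves and of the remainder form a Pólya urn. Their proportions converge to a Dirichlet distribution. This gives positive mass to the event that each leg has proportion within $5\%$ of $1/N$ and the remainder has proportion below $0.4/N$.

Taking expectations in (9) proves $\beta_r>\beta>1$ and $\gamma_{d,r}>\gamma_{d,\infty}>1$.

**Numerical bounds.** The procedure in Lemma 6(a) is optimal, by a theorem of Kundu and Misra [18]. Run it with integer $k$ on an unconditioned full binary Galton–Watson tree $T$, and let $X$ be the size of the part containing the root.

In any tree, $k\Pi_\infty-n$ is the total unused capacity of the parts. Applying (1) to the capacity lost at each cut gives
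$$b(k)=1+\tfrac12\,\mathbb E\big[(k-\max\{X_1,X_2\})\,\mathbf 1\{X_1+X_2\ge k\}\big],$$
where $X_1,X_2$ are independent copies of $X$.

We have $X=|T|$ when $|T|\le k$, and $\mathbb P(|T|>k)\sim\sqrt{2/(\pi k)}$. Split the second term according to how many of the two trees have size greater than $k$. The contributions as $k\to\infty$ are as follows.

- *Neither tree.* The contribution tends to
$$\frac1{4\pi}\iint_{x,y<1<x+y}\frac{1-\max\{x,y\}}{(xy)^{3/2}}\,dx\,dy=\frac{1+\log2-\pi/2}{\pi}=0.0389\ldots$$
- *One tree.* The contribution is at most $\frac1\pi\max_y\psi(y)+o(1)$, where $\psi(y)=\int_{1-y}^1(1-\max\{x,y\})x^{-3/2}dx$. The function $\psi$ increases on $[0,\frac12]$ and equals $2\sqrt{1-y}+4\sqrt y-4$ on $[\frac12,1]$. The bound is thus $(\sqrt{20}-4)/\pi=0.1502\ldots$
- *Both trees.* Since $\max\{X_1,X_2\}\ge k/2$, the contribution is at most $1/(2\pi)+o(1)$, and $1/(2\pi)=0.1591\ldots$

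The Riemann sums converge, uniformly in $y$, because the integrand of $\psi$ is at most $x^{-1/2}$ and $\psi(y)=O(y^2)$. Hence $1.038<\beta<1.349$. This completes the proofs of Theorems 2 and 3. ∎

### 4.4. Binary trees and preorder words

The computations of [26] give the following values of $h$.

| | positions matter | only order matters | unordered |
|---|---|---|---|
| uniform binary trees | $\log4$ | $\frac32\log2$ | $0.88101\ldots$ |
| binary search trees | $1.20356\ldots$ | $0.97251\ldots$ | $0.77350\ldots$ |

The factors $\beta_r$ and $\gamma_{2,r}$ do not depend on the notion of isomorphism. Dividing the last column by the first therefore proves Corollary 4(i).

For (ii), regard the preorder word, followed by an end marker, as a path. Its tree grammars are string grammars. The word determines the tree, and disjoint fringe subtrees become disjoint factors. The proof of Lemma 9 thus gives (C1) and (C2) with the same $h$. A path with $n$ vertices has $\Pi_r=\lceil n/\lfloor k\rfloor\rceil$, so Theorem 1 proves the claim. ∎

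Under the first-child/next-sibling encoding, uniform plane trees become uniform binary trees, and recursive trees become binary search trees. Theorems 2 and 3 therefore also apply to these encodings.

## 5. Applications: the worst case

We prove Theorem 5. Joining two trees at a binary root shows $|\mathcal I_{i+j+1}|\ge\frac12|\mathcal I_i||\mathcal I_j|$. By Fekete's lemma, the limit $h=h_\Sigma$ exists and is positive. Put $k=(\log n)/h$.

Every sequence of trees satisfies (C1) with this $h$. Indeed, let $\mathcal D$ contain all classes of patterns of rank at most $1$ with size in $[K_0,K]$. There are at most $|\mathcal I_j|+(j+1)|\mathcal I_{j+1}|=e^{(h+o(1))j}$ such classes of size $j$. The sum in (C1) is therefore small for large $K_0$. In the partition given by Lemma 6(b) with capacity $K$, the parts of size less than $K_0$ cover only $O(K_0(n/K+1))$ vertices.

Theorem 1 and Lemma 6(a) with $d=2$ now give
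$$\max_{|t|=n}g_\infty(t)\le(2+o(1))\,n/k.$$

For the lower bound, choose a tree size $j=(1+2\eta)k/2+O(1)$ and put $m=\lfloor(n-1)/(j+1)\rfloor$. Take a path of $m$ binary vertices. Attach to each of them a leg whose class is drawn independently and uniformly from $\mathcal I_j$. End the path with a fixed tree that brings the size to $n$.

The class of the resulting tree determines the first $m-1$ legs. It thus has probability at most $|\mathcal I_j|^{-(m-1)}=e^{-(h+o(1))n}$, and (C2) holds.

No part of size at most $(1+\eta)k$ contains two whole legs. As in Section 4.3, this implies $\Pi_\infty(t,(1+\eta)k)\ge m$. By Theorem 1, with high probability
$$g_\infty(t)\ge\Big(\frac{2}{1+2\eta}-\eta-o(1)\Big)\frac nk.$$
Letting $\eta\to0$ completes the proof. ∎

## 6. Conclusion

The size of a smallest grammar of a random tree is governed by two separate ingredients. The entropy rate fixes the size $(\log n)/h$ of the patterns that can be shared. The shape of the tree at that scale determines how well such patterns fit together. Paths can be partitioned with negligible waste, whereas the branching trees considered here cannot.

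Several questions remain open. We have only bounds for $\beta$, and a closed form would be of interest. Our theorems require a finite ranked alphabet, so trees of unbounded degree are covered only through the encodings mentioned in Section 4.4. Finally, it would be interesting to know how close practical compressors such as TreeRePair [19] come to the optimum $\beta hn/\log n$.
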